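\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for deviations]{The regularity threshold for deviations of Giulietti--Liverani horocycle flows is $3/2$}
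\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi proved that the Giulietti--Liverani horocycle flow of a $C^r$ Anosov diffeomorphism $F$ of the two-torus has no deviations, provided $r$ exceeds a number larger than $3$ which depends on $F$. We find the optimal range. The dynamical determinant has no nontrivial zero in the closed unit disc as soon as $r>1$. Deviations are absent if $r>3/2$, and they occur in every $C^r$ conjugacy class if $r\le 3/2$. We determine their optimal size for all regularities of the map and of the observable. We also show that, for $r>3/2$, smooth functions of zero average are H\"older coboundaries. For smooth $F$, they are all Lipschitz coboundaries if and only if the measure of maximal entropy is the SRB measure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The results of Giulietti--Liverani and Baladi}

Let $F$ be a $C^r$ Anosov diffeomorphism of the flat torus $\TT^2$, with $r>1$. Throughout, we assume that $DF$ preserves an orientation of the stable bundle $E^s$, and we write $X$ for the positive unit vector field in $E^s$. Motion at unit speed along the stable leaves defines a continuous flow $h^t$, the \emph{Giulietti--Liverani flow} of $F$. It is minimal, and it has a single invariant probability measure $\mu^s$. We put
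\[
H_{x,T}(f)=\int_0^T f(h^tx)\,dt,\qquad
\Delta_f(T)=\sup_{x\in\TT^2,\ 0\le t\le T}|H_{x,t}(f)-t\mu^s(f)| .
\]
One speaks of \emph{deviations} when $\Delta_f$ is unbounded.

For large $r$, Giulietti and Liverani \cite{GL} showed that the growth of $\Delta_f$ is governed by the eigenvalues of a transfer operator with modulus in $[1,e^{h_{top}})$, where $h_{top}$ is the topological entropy of $F$. Baladi \cite[Theorem 2.1]{Ba} then proved that these \emph{deviation resonances} do not exist. More precisely, let $\tilde\rho_{BT}$ be her bound for the essential spectral radius. She showed that, in the closed disc of radius $\min\{1,\tilde\rho_{BT}^{-1}\}$, the dynamical determinant vanishes only at $e^{-h_{top}}$. She deduced \cite[Corollary 2.3]{Ba} that $\Delta_f$ is bounded if $f\in C^{r-1}$ and $r\ge\max\{r_0,r_1\}$. The numbers $r_0,r_1$ depend on the expansion and contraction rates of $F$, and $r_1>3$. Such an $f$ is then a continuous coboundary if $\mu^s(f)=0$. The existence of obstructions to H\"older or Lipschitz regularity was left open \cite[Remark 2.4]{Ba}. (H\"older solutions were obtained in \cite[\S5]{GL} for a family of small perturbations of a linear map.)

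In lower regularity only logarithmic bounds were available. For $C^1$ observables, Forni \cite{Fo} proved $\Delta_f(T)=O(\log^2T)$ when $X$ is $C^{1+\alpha}$, and Carrand \cite{Ca} proved $\Delta_f(T)=O(\log T)$ when the flow is $C^1$. These hypotheses hold if $r>2$, but for $r<2$ the field $X$ is in general only H\"older. For smooth $F$, the absence of deviation resonances was reproved in \cite{BKL}, and Galli \cite{Ga} related resonances to cohomology in all dimensions.

\subsection{The threshold $3/2$ and the cohomological equation}

Our main result, Theorem~\ref{main}, gives the exact range of $r$ for Baladi's theorem and its corollary. The statement on the determinant holds for every $r>1$, in a disc of radius larger than one. One might therefore expect deviations to be absent for every $r>1$. This is false: \emph{smooth observables have no deviations for all $C^r$ Anosov diffeomorphisms if and only if $r>3/2$.}

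Theorem~\ref{size} gives the optimal bound on $\Delta_f$ for $F\in C^r$ and $f\in C^q$, for all $r>1$ and $q>0$. For instance, the logarithmic bounds of Forni and Carrand for these flows improve to $\sqrt{\log T}$, which is sharp for every $F$. Theorem~\ref{coh} answers the question in \cite[Remark 2.4]{Ba}: \emph{H\"older regularity is never obstructed, whereas Lipschitz regularity is obstructed unless the measure of maximal entropy is the SRB measure.}

The number $3/2$ has a geometric origin. The tangent to a stable segment depends on the segment with H\"older exponent $r-1$, but the exponent for its \emph{length} is twice as large (Lemma~\ref{double}). Deviations disappear when $2(r-1)>1$. Below this threshold they can be created by a change of coordinates, which the determinant does not see.

We use a Markov partition instead of anisotropic spaces, and we borrow several ideas. The scheme of \S\ref{upper}, which controls sums over towers through their derivatives, follows the work of Marmi, Moussa and Yoccoz on interval exchanges \cite{MMY,MY}. Differentiation is also used to relate transfer operators in \cite{BKL}. For rigid rotations, the rate $\sqrt{\log T}$ goes back to Davenport \cite{Da} and Roth \cite{Ro}. Our lower bounds adapt Roth's test functions, which are supported away from the orbit, and Nash's corrugations \cite{Na}. For the determinant we keep Baladi's idea of exploiting the topological invariance of the number of periodic points.

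\section{Statement of the main theorem and its two complements}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. We set $\lambda=e^{h_{top}}$. The map $F$ is H\"older conjugate to the matrix $A\in GL_2(\ZZ)$ in its homotopy class \cite{KH}. The eigenvalues of $A$ are $\sigma\lambda$ and $1/\lambda$, where $\sigma=\det A$.

\subsection{The transfer operator and its determinant}

The transfer operator of \cite{GL} is $\cL f=(f/\|DF\,X\|)\circ F^{-1}$. If $d\ell$ denotes arc length, then $\int_\gamma\cL f\,d\ell=\int_{F^{-1}\gamma}f\,d\ell$ for every stable segment $\gamma$. We measure its iterates by testing along stable leaves:
\[
|\varphi|_q=\sup\Bigl\{\Bigl|\int\chi(t)\varphi(h^tx)\,dt\Bigr|\ :\ x\in\TT^2,\ \chi\in C^q_c((0,1)),\ \|\chi\|_{C^q}\le1\Bigr\}.
\]
Exponential decay of $|\cL^nf|_q$ for $\mu^s(f)=0$ expresses the absence of deviation resonances without reference to an essential spectral radius.

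For $x\in\Fix F^n$, let $\lambda^s_n(x)$ and $\lambda^u_n(x)$ be the contracting and expanding eigenvalues of $DF^n_x$. Set
\begin{equation}\label{det}
d_F(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}T_n(F)\Bigr),\quad
T_n(F)=\sum_{\Fix F^n}\frac{1}{(1-\lambda^s_n)(1-1/\lambda^u_n)(1-\lambda^s_n/\lambda^u_n)} .
\end{equation}
This is the determinant $d_{\tilde F,\tilde g}$ of \cite{Ba}, written in terms of the multipliers of $F$. In this form it is defined for $C^1$ maps.

\subsection{The size of deviations}

Let $P(\beta)$ be the topological pressure of $-\beta\log\|DF|_{E^u}\|$. The function $P$ is convex and strictly decreasing, with $P(0)=h_{top}$ and $P(1)=0$ \cite{Bo}. For $q>0$ we put $\beta=\min\{q,2r-2\}$ and
\[
D_{r,q}(T)=\begin{cases}
1&\text{if } r>3/2 \text{ and } q>1,\\
\sqrt{\log T}&\text{if } r>3/2 \text{ and } q=1,\\
\log T&\text{if } r=3/2 \text{ and } q\ge1,\\
T^{P(\beta)/h_{top}}&\text{if } \beta<1 .
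\end{cases}
\]

\subsection{Statement of results}

In the three theorems, $F$ is a $C^r$ Anosov diffeomorphism of $\TT^2$ preserving the orientation of $E^s$, and $r>1$.

\begin{theorem}[Absence of deviation resonances in the optimal range]\label{main}\
\begin{enumerate}
\item[(a)] There is $R>1$ such that $d_F$ extends holomorphically to $\{|z|<R\}$ and vanishes there only at $e^{-h_{top}}$. This zero is simple.
\item[(b)] Let $r>3/2$ and $q>1$. There are $C$ and $\theta<1$ such that every $f\in C^q$ with $\mu^s(f)=0$ satisfies
\[
|\cL^nf|_q\le C\theta^n\|f\|_{C^q}\quad(n\ge0),\qquad \sup_{x,T}|H_{x,T}(f)|\le C\|f\|_{C^q}.
\]
\item[(c)] Both ranges of $r$ are optimal. The conclusion of (a) fails for a generic $C^1$ Anosov diffeomorphism. If $r\le3/2$, then $F$ is $C^r$ conjugate to a diffeomorphism for which some $f\in C^\infty$ with $\mu^s(f)=0$ has $\sum_n|\cL^nf|_r=\infty$ and $\sup_{x,T}|H_{x,T}(f)|=\infty$.
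\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal size of deviations]\label{size}
Let $q>0$.
\begin{enumerate}
\item[(a)] We have $\Delta_f(T)\lesssim D_{r,q}(T)\|f\|_{C^q}$ for all $f\in C^q$ and $T\ge2$.
\item[(b)] If $q\le1$ and $q<2r-2$, then $\sup_{\|f\|_{C^q}\le1}\Delta_f(T)\gtrsim D_{r,q}(T)$ for all large $T$.
\item[(c)] If $r\le3/2$ and $q\ge2r-2$, there are $f\in C^\infty$ and a $C^r$ diffeomorphism $\Phi$, arbitrarily $C^r$ close to the identity, such that the flow of $\Phi F\Phi^{-1}$ satisfies $\Delta_f(T)\gtrsim D_{r,q}(T)$ for all large $T$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) cover all the cases in which $D_{r,q}$ is unbounded. For $F=A$ and $r<3/2$, part (c) gives deviations of size $T^{3-2r}$.

A \emph{primitive} of $f$ is a continuous function $U$ with $H_{x,T}(f)=U(h^Tx)-U(x)$ for all $x$ and $T$. It is unique up to a constant. We write $\mu_{top}$ for the measure of maximal entropy of $F$ and $\mu_{SRB}$ for its SRB measure.

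\begin{theorem}[Regularity of coboundaries]\label{coh}\
\begin{enumerate}
\item[(a)] Let $r>3/2$ and $q>1$. There is $\kappa>0$ such that every $f\in C^q$ with $\mu^s(f)=0$ has a primitive with $\|U\|_{C^\kappa}\lesssim\|f\|_{C^q}$. Moreover, a H\"older homeomorphism conjugates $h^t$ to a linear flow.
\item[(b)] Let $F$ be $C^\infty$ and $0<\kappa\le1$. If every $f\in C^\infty$ with $\mu^s(f)=0$ has a $\kappa$-H\"older primitive, then $|\lambda^u_n(x)|^\kappa\le\lambda^n$ for all $n$ and all $x\in\Fix F^n$.
\item[(c)] Let $F$ be $C^\infty$. Every $f\in C^\infty$ with $\mu^s(f)=0$ has a Lipschitz primitive if and only if $\mu_{top}=\mu_{SRB}$. In that case the primitives are $C^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Giulietti and Liverani \cite[Theorem 2.12]{GL} found finitely many distributions whose common kernel consists of Lipschitz coboundaries. By (c), if $\mu_{top}\ne\mu_{SRB}$, at least one of them is not a multiple of $\mu^s$. We do not determine the best exponent $\kappa$ in (a).
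\end{remark}

We prove Theorem~\ref{size} in \S\ref{upper} and \S\ref{lower}, Theorem~\ref{coh} in \S\ref{seccoh}, and Theorem~\ref{main} in \S\ref{secmain}. Appendix~\ref{app} contains the estimates on the stable foliation.

\section{Proof of the upper bounds in Theorem~\ref{size}}\label{upper}

Replacing $F$ by an iterate changes neither the flow nor $D_{r,q}$. So we assume until the end of \S\ref{seccoh} that the eigenvalues of $A$ are $\lambda^{\pm1}$. We take observables to be real. For Theorems~\ref{size} and \ref{coh}(a) we may also assume that $q<2$ and $r=1+\alpha$ with $0<\alpha<1$.

\subsection{Reduction to two intervals}\label{red}

Choose a fixed point $p$ of $F$, and a conjugacy $\Theta$ homotopic to the identity with $\Theta F=A\Theta$ and $\Theta(p)=0$. Take linear coordinates with $A(\su,\sfs)=(\lambda\su,\sfs/\lambda)$, such that $\sfs$ increases along the flow. The stable direction is irrational, so $\ZZ^2$ has a basis $\bn_1=(-l_2,t_1)$, $\bn_2=(l_1,t_2)$ with $l_a,t_a>0$, and $l_1\ne l_2$. The rectangles
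\[
R_1=[-l_1,0]\times[0,t_1],\qquad R_2=[0,l_2]\times[0,t_2]
\]
tile the torus, as in \cite{AW}. Their bases $I_1,I_2$ form the unstable arc $J=[-l_1,l_2]\times\{0\}$, and so do their tops. Their two left sides form the stable segment $\Sigma=\{0\}\times[0,t_1+t_2]$, and so do their two right sides. We transport these sets by $\Theta^{-1}$ and keep their names. Then $F^{-1}J\subset J$ and $F\Sigma\subset\Sigma$.

Let $I$ be the disjoint union of $I_1$ and $I_2$, parametrised by arc length. For $c\in I_a$, let $W(c)$ be the stable segment which starts at $c$ and crosses $R_a$. By the two inclusions above, $F^{-1}W(c)$ is a concatenation of segments $W(\iota c)$, where $\iota$ ranges over a finite set of increasing maps from $I_a$ into $I_1$ or $I_2$. Compositions of $n$ such maps are the \emph{branches} of order $n$. Their images, the \emph{cylinders} of order $n$, form a partition $\cZ_n$ of $I$ into intervals. Summing over the branches of order one defined at $c$, we set
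\[
\cK\phi(c)=\sum_\iota\phi(\iota c),\qquad \cP\phi(c)=\sum_\iota\iota'(c)\phi(\iota c),\qquad\text{so that } (\cK\phi)'=\cP\phi' .
\]
Closing $W(c)$ by an arc of $J$ gives a loop in the class $\bn_a$. Hence the matrix of $\cK$ on locally constant functions represents $A^{-1}$. It has eigenvalues $\lambda^{\pm1}$, and therefore its entries, which are nonnegative integers, are all positive.

A branch of order one is $F^{-1}$ followed by a stable holonomy, so it is $C^{1+\epsilon}$ for some $\epsilon>0$ (Lemma~\ref{box}). Thus we have the inverse branches of a mixing $C^{1+\epsilon}$ expanding Markov map, and a branch of order $n$ satisfies $\iota'(c)\asymp\|DF^n|_{E^u(\iota c)}\|^{-1}$. We use the following classical facts \cite{Bo,PP}, valid for some $\theta<1$. We have $\|\iota'\|_{C^\epsilon}\asymp\inf\iota'\asymp|\iota I_a|$ for all branches. If $Z\in\cZ_n$ contains $Z'\in\cZ_{n+k}$, then $C^{-k}|Z|\le|Z'|\le C\theta^k|Z|$. Finally,
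\begin{gather}
\sum_{Z\in\cZ_n}|Z|^b\asymp e^{nP(b)}\quad\text{for each } b>0,\label{press}\\
\|\cP^n\phi\|_\infty\lesssim\theta^n\|\phi\|_{C^\epsilon}\quad\text{if }\int_I\phi\,dc=0.\label{rpf}
\end{gather}
We shall increase $\theta<1$ when needed.

For continuous $f$, let $\phi_f(c)=\int_{W(c)}f\,d\ell$. Then $\phi_{\cL f}=\cK\phi_f$. We call a function $\phi$ on $I$ \emph{balanced} if
\[
\phi(\min I_1)+\phi(\min I_2)=\phi(\max I_1)+\phi(\max I_2).
\]
Every $\phi_f$ is balanced, since both sides equal $\int_\Sigma f\,d\ell$.

Let $\nu$ be the measure $d\su$ on $I$ and $m$ the measure $d\sfs$ on stable leaves, both transported by $\Theta^{-1}$. For long stable segments, $m$ is comparable to length. Let $\bt$ be the function equal to $t_a$ on $I_a$. We scale the coordinates so that $\nu(\phi_1)=\nu(\bt)=1$. The return map of the flow to $J$ preserves $\nu$, so $\mu^s(f)=\nu(\phi_f)$. Also $\cK\bt=\lambda\bt$ and $\nu(\cK\phi)=\lambda\nu(\phi)$. Define
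\[
\bar\phi=\phi-\nu(\phi)\bt,\qquad \cD_f(\gamma)=\int_\gamma f\,d\ell-\mu^s(f)m(\gamma).
\]
Then $\cD_f(F^{-1}\gamma)=\cD_{\cL f}(\gamma)$ and $\cD_f(F^{-n}W(c))=\cK^n\bar\phi_f(c)$. For $\gamma=h^{[0,T]}x$, we have
\begin{equation}\label{HD}
H_{x,T}(f)-T\mu^s(f)=\cD_f(\gamma)-\mu^s(f)\cD_1(\gamma).
\end{equation}

Let $J_k$ be $F^{-k}J$ without its right endpoint. The first return segments to $J_k$ are of the form $F^{-k}W(c)$, and each one is made of a bounded number of first return segments to $J_{k-1}$. Let $\gamma$ be a stable segment of length at most $T$ with endpoints in $J_j$. For each $k\ge j$ such that $\gamma$ meets $J_k$ at least twice, cut $\gamma$ at its first and last visits to $J_k$. This writes $\gamma$ as a concatenation of segments $F^{-k}W(c)$, with a bounded number for each $k$. Therefore
\begin{equation}\label{dec}
|\cD_f(\gamma)|\lesssim\sum_{j\le k\le C+\log_\lambda T}\|\cK^k\bar\phi_f\|_\infty .
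\end{equation}
For arbitrary endpoints, \eqref{dec} holds with $j=0$ and an additional term $\|f\|_\infty$.

\subsection{The iterates of $\cK$}

Let $\Pi_k\phi$ be the function which is affine on each $Z\in\cZ_k$ and agrees with $\phi$ at the endpoints of $Z$. Put
$E_k(\phi)=\sum_{Z\in\cZ_k}\sup_Z|\phi-\Pi_k\phi|$.

\begin{lemma}\label{iter}
Let $\phi$ be continuous and balanced.
\begin{enumerate}
\item[(a)] $\|\cK^n\bar\phi\|_\infty\lesssim\theta^n\|\phi\|_\infty+\sum_{k=0}^n\theta^{n-k}E_k(\phi)$.
\item[(b)] If $\phi$ is Lipschitz, then $\sum_n\|\cK^n\bar\phi\|_\infty^2\lesssim\|\phi\|_\infty^2+\|\phi'\|_{L^2}^2$.
\item[(c)] Let $b>0$, and assume that $|\phi(c+\delta)+\phi(c-\delta)-2\phi(c)|\le M\delta^b$ whenever $[c-\delta,c+\delta]\subset I$. Then $E_k(\phi)\lesssim Me^{kP(b)}$. If $b=1$, the functions $\cK^n\phi$ are equicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $d_0=(\Pi_0\phi)'$ and $d_{k+1}=(\Pi_{k+1}\phi-\Pi_k\phi)'$. The function $d_k$ is constant on the cylinders of order $k$. It has integral zero; for $k=0$ this is the balance condition. We have $\|d_0\|_{L^1}\lesssim\|\phi\|_\infty$. Since each cylinder contains a bounded number of cylinders of the next order, $\|d_{k+1}\|_{L^1}\lesssim E_k(\phi)$. The bound on $\|\iota'\|_{C^\epsilon}$ gives $\|\cP^kd_k\|_{C^\epsilon}\lesssim\|d_k\|_{L^1}$. So, by \eqref{rpf},
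\begin{equation}\label{der}
\|(\cK^n\Pi_n\phi)'\|_\infty\le\sum_{k\le n}\|\cP^{n-k}\cP^kd_k\|_\infty\lesssim\theta^n\|\phi\|_\infty+\sum_{k<n}\theta^{n-k}E_k(\phi).
\end{equation}
Moreover $\|\cK^n(\phi-\Pi_n\phi)\|_\infty\le E_n(\phi)$. Hence the largest oscillation $o_n$ of $\cK^n\bar\phi$ on $I_1$ or $I_2$ satisfies the bound in (a).

Let $v_n$ be the function equal on each $I_a$ to the $\nu$-average of $\cK^n\bar\phi$ over $I_a$. Then $\nu(v_n)=0$. The locally constant functions in $\ker\nu$ form a $\cK$-invariant line, on which the eigenvalue is $1/\lambda$. Thus $\|v_{n+1}\|_\infty\le\lambda^{-1}\|v_n\|_\infty+Co_n$. Iterating and increasing $\theta$, we get (a).

(b) Now $(\Pi_k\phi)'$ is the conditional expectation of $\phi'$ given $\cZ_k$, so the $d_k$ are orthogonal and $\sum\|d_k\|_{L^2}^2\le\|\phi'\|^2_{L^2}$. For $Z\in\cZ_n$ and $k\ge n$,
\[
\sup_Z|\Pi_{k+1}\phi-\Pi_k\phi|\le\max_{Z'\in\cZ_k,\,Z'\subset Z}\int_{Z'}|d_{k+1}|\lesssim(\theta^{k-n}|Z|)^{1/2}\|d_{k+1}\|_{L^2(Z)} .
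\]
Summing over $k$ and $Z$, Cauchy--Schwarz gives $E_n(\phi)\lesssim\sum_{k\ge n}\theta^{(k-n)/2}\|d_{k+1}\|_{L^2}$. Convolution with a summable sequence is bounded on $\ell^2$, so (b) follows from (a).

(c) Let $Z\in\cZ_k$. Suppose that $|\phi-\Pi_k\phi|$ attains its maximum $e$ on $Z$ at $c$, and let $\delta$ be the distance from $c$ to $\partial Z$. Since $\phi-\Pi_k\phi$ vanishes on $\partial Z$, the hypothesis gives $2e\le e+M\delta^b$. So $e\le M|Z|^b$, and \eqref{press} bounds $E_k(\phi)$.

If $b=1$, it follows that $E_k(\phi)$ and $\|d_k\|_\infty$ are bounded. As $\cP^n1\lesssim1$, \eqref{der} gives $\|(\cK^n\Pi_{n+j}\phi)'\|_\infty\lesssim1+j$. Also $\|\cK^n(\phi-\Pi_{n+j}\phi)\|_\infty\lesssim\theta^j$. These two bounds, valid for all $n$ and $j$, give equicontinuity.
\end{proof}

\subsection{Integration along leaves doubles the H\"older exponent}

We need a form of Young's inequality \cite{Yo}. Let $a\in C^\kappa$ and $w\in C^1$ on an interval of length at most one, and let $\omega_w$ be the modulus of continuity of $w$. Then
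\begin{equation}\label{young}
\Bigl|\int a\,dw\Bigr|\lesssim\|a\|_{C^\kappa}\sum_{t\in\{1,1/2,1/4,\dots\}}t^{\kappa-1}\omega_w(t).
\end{equation}
Indeed, halving a mesh of size about $t$ changes the Riemann--Stieltjes sum by $O(1/t)$ terms, each $O(\|a\|_{C^\kappa}t^\kappa\omega_w(t))$.

\begin{lemma}\label{double}
Let $b=\min\{q,2\alpha,1+\epsilon\}$, where $\epsilon>0$ is small enough. Then
\[
|\phi_f(c+\delta)+\phi_f(c-\delta)-2\phi_f(c)|\lesssim\|f\|_{C^q}\delta^b .
\]
If $\alpha>1/2$ and $f\in C^1$, then $\phi_f$ is Lipschitz with constant $\lesssim\|f\|_{C^1}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{C^q}=1$ and $\kappa=\min\{q,\alpha\}$. Choose $\epsilon<\kappa$ as in Lemma~\ref{box}, with $\kappa+\alpha\ne1+\epsilon$. The claims are local in $c$. Cutting $W(c)$ by fixed transversals, we write $\phi_f(c)$ as a finite sum of integrals
\[
\int_{\xi_1(c)}^{\xi_2(c)}f(\xi,g(\xi,c))\,\jb{\dot g(\xi,c)}\,d\xi,\qquad \jb{t}:=\sqrt{1+t^2}.
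\]
Here $g$ is as in Lemma~\ref{box}, a dot denotes $\partial_\xi$, and $\xi_1,\xi_2$ are $C^{1+\epsilon}$. The integrand is $\kappa$-H\"older in $(\xi,c)$. So the motion of the endpoints contributes $O(\delta)$ to first differences and $O(\delta^{1+\epsilon})$ to second differences, and we may freeze the endpoints.

Put $g_0=g(\cdot,c)$ and $g_\pm=g(\cdot,c\pm\delta)$, and let $f_0,f_\pm$ be the values of $f$ along these graphs. Put $w_\pm=g_\pm-g_0$ and
\[
w=w_++w_-=\int_0^\delta\bigl(\partial_cg(\cdot,c+t)-\partial_cg(\cdot,c-t)\bigr)\,dt .
\]
By Lemma~\ref{box},
\[
\|w_\pm\|_{C^\alpha}\lesssim\delta,\qquad\|\dot w_\pm\|_\infty\lesssim\delta^\alpha,\qquad\omega_w(t)\lesssim\min\{\delta^{1+\epsilon}t^{\alpha-\epsilon},\delta^\alpha t\}.
\]
The second difference of the integrand is
\[
(f_++f_--2f_0)\jb{\dot g_0}+\sum_\pm(f_\pm-f_0)(\jb{\dot g_\pm}-\jb{\dot g_0})+f_0\bigl(\jb{\dot g_+}+\jb{\dot g_-}-2\jb{\dot g_0}\bigr).
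\]
The first term is $O(\delta^{\min\{q,1+\epsilon\}})$, and the second is $O(\delta^{\min\{q,1\}+\alpha})$. The third is $a\dot w+O(\delta^{2\alpha})$, where $a=f_0\dot g_0/\jb{\dot g_0}$ is bounded in $C^\kappa$. By \eqref{young}, with sums over dyadic $t\le1$,
\[
\Bigl|\int a\,dw\Bigr|\lesssim\delta^\alpha\sum_{t\le\delta}t^\kappa+\delta^{1+\epsilon}\sum_{t>\delta}t^{\kappa+\alpha-1-\epsilon}\lesssim\delta^{\kappa+\alpha}+\delta^{1+\epsilon}.
\]
All these exponents are at least $b$, which proves the first claim.

If $q=1$ and $\alpha>1/2$, the first difference of the integrand is $a\dot w_++O(\delta)$. By \eqref{young}, $|\int a\,dw_+|\lesssim\delta\sum_tt^{2\alpha-1}\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}(a)]
By Lemma~\ref{double} and Lemma~\ref{iter}(a),(c),
\begin{equation}\label{three}
\|\cK^n\bar\phi_f\|_\infty\lesssim\|f\|_{C^q}\cdot\begin{cases}\theta^n&\text{if }\beta>1,\\ e^{nP(\beta)}&\text{if }\beta\le1.\end{cases}
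\end{equation}
If $q=1$ and $r>3/2$, Lemma~\ref{iter}(b) and Cauchy--Schwarz give the better bound $\sum_{k\le n}\|\cK^k\bar\phi_f\|_\infty\lesssim\sqrt{n+1}\,\|f\|_{C^1}$. Insert these estimates, for $f$ and for the function $1$, in \eqref{dec} and \eqref{HD}.
\end{proof}

\section{Proof of the lower bounds in Theorem~\ref{size}}\label{lower}

\subsection{Test segments}

The segment $\Sigma_n=F^{-n}\Sigma$ has length $\asymp\lambda^n$, and
\[
\int_{\Sigma_n}f\,d\ell=S_n(\phi_f),\qquad\text{where } S_n(\phi)=\sum_{Z\in\cZ_n}\phi(\min Z).
\]
If $\phi$ is continuous and balanced, $S_n(\phi)$ is the sum of the values of $\cK^n\phi$ at the two left endpoints of $I$, and also at the two right endpoints.

Let $\cN$ be a finite set of positive multiples of a large integer $L$. Let $\Gamma_\cN$ be the orbit segment starting at $p$ with $m(\Gamma_\cN)=(t_1+t_2)\sum_{n\in\cN}\lambda^n$. Cut it into pieces of measure $(t_1+t_2)\lambda^n$, in decreasing order of $n$. In linear coordinates, the image under $F^n$ of the piece of index $n$ is $\{\su_n\}\times[0,t_1+t_2]$, where
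\[
\su_n=(l_2-l_1)\sum_{k\in\cN,\,k>n}\lambda^{n-k}=O(\lambda^{-L}).
\]
This image is the union of $W(c_n)$ and $W(c_n')$ for some $c_n\in I_1$ and $c'_n\in I_2$. These two points are both close to the left endpoints or both close to the right endpoints, uniformly as $L\to\infty$. We obtain
\begin{equation}\label{gam}
\cD_f(\Gamma_\cN)=\cE_\cN(\phi_f),\qquad\text{where }\cE_\cN(\phi)=\sum_{n\in\cN}\bigl(\cK^n\bar\phi(c_n)+\cK^n\bar\phi(c'_n)\bigr).
\end{equation}

Fix a small cylinder $I_*$ in the interior of $I_2$. Let $\cA_n$ be the set of branches of order $n$ which map $I_2$ into $I_*$, and put $\delta_\iota=|\iota I_2|$. By \eqref{press} and positivity of the transition matrix, $\sum_{\iota\in\cA_n}\delta_\iota^b\asymp e^{nP(b)}$ for large $n$. Fix also an integer $l$ and a common endpoint $c_*$ of two cylinders of order $l$ lying in the interior of $I_2$.

\subsection{Rough observables}

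\begin{proof}[Proof of Theorem~\ref{size}(b)]
Let $\psi_n$ be the function which is affine on the cylinders of order $n+l$, equals $\delta_\iota^q$ at $\iota c_*$ for $\iota\in\cA_n$, and vanishes at all other endpoints of these cylinders. It is nonnegative and supported in $I_*$. By bounded distortion, its $q$-H\"older constant is bounded and $\nu(\psi_n)\gtrsim\lambda^{-n}e^{nP(q)}$. Also $\cK^n\psi_n$ vanishes on a neighbourhood of $\partial I$ which does not depend on $n$. Fix a smooth $\chi\ge0$, supported in the interior of $R_2$, with $\phi_\chi>0$ on $I_*$. The projection $\pi:R_2\to I_2$ along stable segments is Lipschitz near the support of $\chi$.

If $q<1$, take $f=\chi\cdot\psi_n\circ\pi$. Then $\|f\|_{C^q}\lesssim1$, $\int_{\Sigma_n}f\,d\ell=0$ and $\mu^s(f)\gtrsim\lambda^{-n}e^{nP(q)}$. Hence $\Delta_f(C\lambda^n)\gtrsim e^{nP(q)}$, as required.

Let $q=1$, so that $r>3/2$. We have $\|\psi_n\|_\infty\lesssim\theta^n$ and $E_k(\psi_n)\lesssim\theta^{n-k}$, with $E_k(\psi_n)=0$ for $k\ge n+l$. Lemma~\ref{iter}(a) gives $\|\cK^k\bar\psi_n\|_\infty\lesssim\theta^{|k-n|}$. Take $\cN=\{L,2L,\dots,NL\}$ and $n\in\cN$. In $\cE_\cN(\psi_n)$, the term of index $n$ equals $-(t_1+t_2)\lambda^n\nu(\psi_n)$, and the other terms add up to $O(\theta^L)$. So, for a fixed large $L\ge l$, there is $c_0>0$ such that, for all $N$,
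\[
\cE_\cN(\phi)\le-c_0\sqrt N,\qquad\text{where }\phi=N^{-1/2}\sum_{n\in\cN}\psi_n .
\]

The functions $\psi_n'$, $n\in\cN$, are uniformly bounded martingale differences, so $\|\phi'\|_{L^4}\lesssim1$. Given $K\ge1$, let $\phi^\sharp$ be the Lipschitz function supported in $I_*$ whose derivative there is $\phi'1_{\{|\phi'|>K\}}$ minus its average. Then $\|(\phi^\sharp)'\|_{L^2}\lesssim1/K$, and Lemma~\ref{iter}(b) gives $|\cE_\cN(\phi^\sharp)|\lesssim\sqrt N/K$. For a fixed large $K$, the function $\phi^\flat=\phi-\phi^\sharp$ thus has bounded Lipschitz norm, and $|\cE_\cN(\phi^\flat)|\gtrsim\sqrt N$.

By Lemma~\ref{double}, $f=\chi\cdot(\phi^\flat/\phi_\chi)\circ\pi$ has bounded Lipschitz norm, and $\phi_f=\phi^\flat$. Since $r>3/2$, $\cD_1$ is bounded, by \eqref{three} and \eqref{dec}. So \eqref{gam} and \eqref{HD} give $\Delta_f(C\lambda^{NL})\gtrsim\sqrt N$ for large $N$. Mollifying $f$ at a sufficiently small scale gives a function with bounded $C^1$ norm and the same property.
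\end{proof}

\subsection{Corrugating the leaves}

\begin{proof}[Proof of Theorem~\ref{size}(c)]
Here $\alpha\le1/2$. Take a flow box
\[
B=\{(\xi,g(\xi,c)):|\xi|\le\xi_0,\ c\in I_*\}
\]
as in Lemma~\ref{box}, in the interior of $R_2$. Fix a smooth $f\ge0$ which vanishes on $B$ but not everywhere. Then $S_n(\phi_f)\asymp\lambda^n$ for large $n$.

\emph{Step 1: The corrugations.} Let $\zeta$ be smooth, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. For $\iota\in\cA_n$ and $\delta=\delta_\iota$, put
\[
w_\iota(\xi,y)=\delta^{1+\alpha}\,\zeta\Bigl(\frac{\xi}{\xi_0}\Bigr)\,\zeta\Bigl(\frac{y-g(\xi,\iota c_*)}{b_0\delta}\Bigr)\sin\frac\xi\delta .
\]
By bounded distortion we can fix $b_0>0$ so small that $w_\iota$ is always supported on leaves with $c$ in the interior of $\iota I_2$. There is then a neighbourhood $V$ of $c_*$, independent of $\iota$, such that the second cutoff equals $1$ on the leaves with $c\in\iota V$. Since $g(\cdot,\iota c_*)$ is bounded in $C^{1+\alpha}$, we have, for points $x,x'$ at distance $d$,
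\[
|w_\iota|\lesssim\delta^{1+\alpha},\quad|\nabla w_\iota|\lesssim\delta^\alpha,\quad|\nabla w_\iota(x)-\nabla w_\iota(x')|\lesssim\delta^\alpha\bigl(\min\{1,d/\delta\}+d^\alpha\bigr).
\]
Given a small $\eta>0$, a large $L$, and numbers $\eta_i\in\{0,\eta,-\eta\}$, define for $0\le j\le\infty$
\[
\Phi_j(\xi,y)=\Bigl(\xi,\ y+\sum_{i=1}^j\eta_i\sum_{\iota\in\cA_{iL}}w_\iota(\xi,y)\Bigr)
\]
on $B$, and let $\Phi_j$ be the identity elsewhere. The terms whose support contains a given point belong to nested cylinders, so each dyadic range of $\delta_\iota$ occurs a bounded number of times among them. Summing the bounds above gives $\|\Phi_j-\mathrm{id}\|_{C^{1+\alpha}}\lesssim\eta$. Here and in Step 2, constants do not depend on $j$, $L$, $\eta$ or the $\eta_i$. Thus $\Phi=\Phi_\infty$ is a $C^r$ diffeomorphism close to the identity, and $\Phi_j\to\Phi$ in $C^1$.

Let $\tau_j(c)$ be the length of $\Phi_jW(c)$. For $c\in\iota I_2$ with $\iota\in\cA_{jL}$,
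\begin{equation}\label{len}
\tau_j(c)-\tau_{j-1}(c)=\int\bigl(\jb{a+\eta_j\dot w}-\jb{a}\bigr)\,d\xi,\qquad w(\xi)=w_\iota(\xi,g(\xi,c)),
\end{equation}
where $a$ is the slope of $\Phi_{j-1}W(c)$, which is bounded in $C^\alpha$. For other $c$ the difference is zero. We expand \eqref{len} to first order and apply \eqref{young}, with $\omega_w(t)\lesssim\delta_\iota^\alpha\min\{\delta_\iota,t\}$. This gives
\begin{equation}\label{lenb}
|\tau_j(c)-\tau_{j-1}(c)|\lesssim\delta_\iota^{2\alpha}.
\end{equation}

\emph{Step 2: The choice of signs.} Consider the linear functionals
\[
Q_n(\tau)=\nu(\tau)S_n(\phi_f)-\nu(\phi_f)S_n(\tau).
\]
As $\nu(Z)\asymp\lambda^{-n}$ on $\cZ_n$, they satisfy $|Q_n(\tau)|\lesssim\sum_{Z\in\cZ_n}\sup_Z|\tau|$.

Suppose that $\eta_1,\dots,\eta_{j-1}$ have been chosen, and let $n=jL$. Let $\tau_j^\pm$ correspond to $\eta_j=\pm\eta$, and put $\psi=\tau_j^++\tau_j^--2\tau_{j-1}$. This function vanishes at the endpoints of the cylinders of order $n$, so $S_n(\psi)=0$. Since $\jb{\cdot}$ is uniformly convex on bounded sets, \eqref{len} gives $\psi(c)\gtrsim\eta^2\int\dot w^2\,d\xi\ge0$. For $c\in\iota V$ and $|\xi|\le\xi_0/2$ we have $\dot w=\delta_\iota^\alpha\cos(\xi/\delta_\iota)$, so that $\psi\gtrsim\eta^2\delta_\iota^{2\alpha}$ on $\iota V$. As $\nu(\iota V)=\lambda^{-n}\nu(V)$, we get $Q_n(\psi)\gtrsim\eta^2e^{nP(2\alpha)}$. Hence one of the three values of $\eta_j$ gives
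\[
|Q_n(\tau_j)|\gtrsim\eta^2e^{nP(2\alpha)},
\]
and we choose that value. Whatever the later choices, \eqref{lenb} gives $|\tau_\infty-\tau_j|\lesssim(\theta^L|Z|)^{2\alpha}$ on each $Z\in\cZ_n$. So $|Q_n(\tau_\infty-\tau_j)|\lesssim\theta^{2\alpha L}e^{nP(2\alpha)}$. We fix $\eta$, and then $L$ so large that this error is less than half of the previous lower bound.

\emph{Step 3: Conclusion.} The map $F'=\Phi F\Phi^{-1}$ has the same rectangles, branches and pressure function as $F$. Its stable segments are the $\Phi W(c)$, and the function $\phi_f$ is unchanged because $f=0$ on $B$. The average of $f$ for the flow of $F'$ is thus $\mu'=\nu(\phi_f)/\nu(\tau_\infty)$. The function on $I$ attached to $F'$ and $f-\mu'$ is $\phi=\phi_f-\mu'\tau_\infty$. It satisfies $\nu(\phi)=0$ and
\begin{equation}\label{big}
|S_n(\phi)|=|Q_n(\tau_\infty)|/\nu(\tau_\infty)\ge c_0e^{nP(2\alpha)}\qquad(n=L,2L,\dots)
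\end{equation}
for some $c_0>0$. The left side is the modulus of an ergodic integral of $f-\mu'$ over a time $\asymp\lambda^n$. This proves the claim if $\alpha<1/2$.

If $\alpha=1/2$, the functions $\cK^n\phi$ are equicontinuous, by Lemma~\ref{double} for $F'$ and Lemma~\ref{iter}(c). So there is a multiple $L'$ of $L$ such that, whenever $\cN\subset L'\ZZ$, the term of index $n$ in $\cE_\cN(\phi)$ is within $c_0/2$ of $S_n(\phi)$. Let $\cN\subset\{L',\dots,NL'\}$ be a set of at least $N/2$ integers on which $S_n(\phi)$ has constant sign. By \eqref{big} and \eqref{gam}, $\Delta_f(C\lambda^{NL'})\ge c_0N/4$.
\end{proof}

\section{Proof of Theorem~\ref{coh}}\label{seccoh}

\begin{proof}[Proof of Theorem~\ref{coh}(a)]
Let $\|f\|_{C^q}\le1$, with any average. By \eqref{three} and \eqref{dec}, the continuous cocycle $\cD_f(h^{[0,T]}x)$ is bounded. By the Gottschalk--Hedlund theorem it equals $U(h^Tx)-U(x)$ for a continuous $U$, which we normalise by $U(p)=0$. An orbit meets $J_j$ in a dense subset, so \eqref{three} and \eqref{dec} also give $|U|\lesssim\theta^j$ on $J_j$.

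Given $x,x'$ and $j$, choose stable segments $\gamma,\gamma'$ of bounded length from $J$ to $F^jx$ and $F^jx'$. If these two points are close, we let $\gamma$ start in the middle half of $J$ and let $\gamma'$ run alongside it. Then $U(x)=\cD_{\cL^jf}(\gamma)+O(\theta^j)$, and similarly for $x'$. By Lemma~\ref{box} and the H\"older continuity of $\Theta$, there is $\eta>0$ such that
\[
|\cD_\varphi(\gamma)-\cD_\varphi(\gamma')|\lesssim\|\varphi\|_{C^\alpha}\,d(F^jx,F^jx')^\eta .
\]
The operator $\cL$ is bounded on $C^\alpha$, since $X$ is $C^\alpha$. So $|U(x)-U(x')|\lesssim\theta^j+C^jd(x,x')^\eta$. Taking for $j$ a small multiple of $|\log d(x,x')|$ gives the H\"older bound. If $\mu^s(f)=0$, then $U$ is a primitive of $f$.

For $f=1$, let $\Psi(x)=\Theta(x)+(0,U(x))$ in the coordinates $(\su,\sfs)$. Then $\Psi(h^tx)=\Psi(x)+(0,t)$. The H\"older map $\Psi$ sends each orbit bijectively onto its image under $\Theta$, so it is a homeomorphism.
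\end{proof}

From now on $F$ is $C^\infty$. We use three classical facts. First, $\mu_{top}=\mu_{SRB}$ if and only if $\log\|DF|_{E^u}\|$ is cohomologous to $h_{top}$, and otherwise $\int\log\|DF|_{E^u}\|\,d\mu_{top}>h_{top}$ \cite{Bo}. Second, a function which is uniformly $C^\infty$ along stable leaves and along unstable leaves is $C^\infty$ \cite{Jo}. Third, a $C^\infty$ circle diffeomorphism whose rotation number is a quadratic irrational is $C^\infty$ conjugate to a rotation \cite{He}. If $X$ is $C^\infty$, the last fact applies to the return map of $h^t$ to a smooth closed transversal (see \cite[Appendix A]{Ba}).

\begin{proof}[Proof of Theorem~\ref{coh}(b)]
Suppose that the conclusion fails. Passing to an iterate, we may assume that the fixed point $p$ of \S\ref{red} has unstable multiplier $\lambda_p$ with $\lambda_p^\kappa>\lambda$. The endpoints of $\Sigma_n$ are then at distance $O(\lambda_p^{-n})$, whereas a closed one-form $\omega$ can have an integral of order $\lambda^{-n}$ over $\Sigma_n$. This would be a contradiction if $\omega(X)$ were smooth. The proof consists in approximating $\omega(X)$ by transported smooth observables.

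\emph{Step 1: The functionals $M_n$.} By the closed graph theorem there is $k$ such that the primitive of a smooth $f$ of zero average has $\kappa$-H\"older constant $\lesssim\|f\|_{C^k}$. Put $M_n(f)=\cD_f(\Sigma_n)$ and $y_n=M_n(1)$. Then $|M_n(f)|\lesssim\lambda^n\|f\|_\infty$, and $y_n\to0$ by \eqref{three}. For smooth $f$, the primitive of $f-\mu^s(f)$ gives
\[
M_n(f)=y_n\mu^s(f)+O(\lambda_p^{-\kappa n}\|f\|_{C^k}).
\]
For $i\in\ZZ$ let $\varrho_i=\|DF^iX\|$, so that $\cL^i(f\varrho_i)=f\circ F^{-i}$. Since $M_n=M_{n-i}\circ\cL^i$ and $\mu^s\circ\cL=\lambda\mu^s$, we get for each fixed $i$
\begin{equation}\label{Mn}
M_n(f\varrho_i)=\lambda^iy_{n-i}\,\mu^s(f\varrho_i)+O(\lambda_p^{-\kappa n}\|f\|_{C^k}).
\end{equation}

Put $\Lambda_i=\|DF^i|_{E^u}\|/\varrho_i$. As $\lambda_p>\lambda$, we have $\mu_{top}\ne\mu_{SRB}$. With Ruelle's inequality for $F^{-1}$, this gives $\int\log\Lambda_1\,d\mu_{top}>2h_{top}$. So we can fix a point $x_*$ with dense forward orbit and a number $\rho$ such that
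\begin{equation}\label{rho}
\lambda_p^{-\kappa}<\rho<1/\lambda,\qquad\lim_{i\to\infty}\Lambda_i(x_*)^{1/i}>\lambda/\rho .
\end{equation}
Fix $\eta>0$ with $e^{k\eta}\lambda_p^{-\kappa}<\rho$, and then an integer $K$ with $\lambda e^{-\eta K/2}<\rho$.

\emph{Step 2: Jets.} Let $Y$ be a unit unstable vector field, and let $b$ be the scalar product of $X$ and $Y$. The function $b$ is not constant. Otherwise $X$ would be a fixed rotation of $Y$, hence smooth along both foliations, hence smooth. By Herman's theorem $\nu$ would be comparable to arc length, and $\nu(J_n)\asymp\lambda^{-n}$ would give $\lambda_p=\lambda$.

Consider smooth functions $G(x,v)$ on $\TT^2\times(\RR^2\setminus\{0\})$ which are positively homogeneous of degree one in $v$. The \emph{jet of $G$ at $x$} is the $K$-jet at $X(x)$ of the restriction of $G(x,\cdot)$ to the unit circle. The Taylor coefficients of $t\mapsto G(x,X+tY)$ of orders $0,\dots,K$ are linear coordinates on the space of jets. For $G_i(x,v)=\|DF^i_xv\|$ we have, for small $t$,
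\[
G_i(x,X+tY)=\varrho_i\sqrt{1+2b(F^ix)\Lambda_it+\Lambda_i^2t^2}=\varrho_i\sum_{j\ge0}p_j(b(F^ix))\Lambda_i^jt^j .
\]
Here $p_0=1$, and $p_j$ is a polynomial with leading coefficient $2^j\binom{1/2}{j}\ne0$. Let $D$ be a nonzero linear form on jets at $x_*$, and let $j$ be the highest order which it involves. Since $\Lambda_i\to\infty$ and the numbers $b(F^ix_*)$ are dense in an interval,
\begin{equation}\label{grow}
\limsup_{i\to\infty}\frac{|D(G_i)|}{\varrho_i(x_*)\Lambda_i(x_*)^j}>0 .
\end{equation}
In particular the jets at $x_*$ of the $G_i$, $i\ge0$, span all jets. Let $\Omega$ be the set of points at which the jets of the $G_i$, $i\in\ZZ$, span all jets. It is open and contains $x_*$. It is $F$-invariant, because $G_i(Fx,DF_xv)=G_{i+1}(x,v)$.

\emph{Step 3: Approximation.} Let $x_0\in\Omega$, and choose $\cJ\subset\ZZ$ such that the jets of the $G_i$, $i\in\cJ$, form a basis at $x_0$. Given $G$, there are smooth functions $a_i$ such that
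\[
G(x,v')=\sum_{i\in\cJ}a_i(x,v)G_i(x,v')+O(|v-v'|^{K+1})
\]
for $x$ near $x_0$ and unit vectors $v,v'$ near $X(x_0)$. Mollify the $C^{1/2}$ field $X$ at scale $e^{-\eta n}$ and normalise it, to get a smooth unit field $X_n$ with $|X-X_n|\lesssim e^{-\eta n/2}$. Take $v=X_n(x)$ and $v'=X(x)$, and multiply by a smooth function $\zeta$ supported near $x_0$. The functions $\zeta a_i(\cdot,X_n)$ have $C^k$ norm $O(e^{k\eta n})$, and they converge uniformly. By \eqref{Mn} and the choice of $\eta$ and $K$,
\begin{equation}\label{appr}
M_n(\zeta G(\cdot,X))=\sum_{i\in\cJ}\lambda^iy_{n-i}\bigl(\mu^s(\zeta a_i(\cdot,X)\varrho_i)+o(1)\bigr)+o(\rho^n).
\end{equation}

\emph{Step 4: We have $y_n=O(\rho^n)$.} Suppose not. Then there are arbitrarily large $n_0$ at which $|y_n|\rho^{-n}$ exceeds all its earlier values. For each of them choose $n\ge n_0$ maximising $|y_n|$. Along the resulting sequence, $|y_n|\rho^{-n}\to\infty$, $|y_{n+1}|\le|y_n|$, and $|y_{n-i}|\le\rho^{-i}|y_n|$ for $0\le i\le n$. Passing to a subsequence, we may assume that $\lambda^iy_{n-i}/y_n\to z_i$ for every $i\ge-1$. Then
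\[
z_0=1,\qquad|z_{-1}|\le1/\lambda,\qquad|z_i|\le(\lambda/\rho)^i\quad(i\ge0).
\]
Take $x_0=x_*$ and a set $\cJ$ of nonnegative integers. Define a linear form on jets at $x_*$ by $D(G_i)=z_i\varrho_i(x_*)$ for $i\in\cJ$. For $j\ge-1$, compare \eqref{appr} for $G=G_j$ with \eqref{Mn}, divide by $y_n$, and pass to the limit. This gives
\[
z_j\,\mu^s(\zeta\varrho_j)=\sum_{i\in\cJ}z_i\,\mu^s(\zeta a_i(\cdot,X)\varrho_i).
\]
The measure $\mu^s$ has full support, so we may concentrate $\zeta$ at $x_*$. We get $D(G_j)=z_j\varrho_j(x_*)$ for all $j\ge-1$. By \eqref{grow} and \eqref{rho}, the form $D$ involves only the order zero. Hence $z_j$ does not depend on $j$, which contradicts $|z_{-1}|<z_0$.

\emph{Step 5: A closed form.} Being open and invariant, $\Omega$ contains arbitrarily long stable and unstable segments. In the linear model one sees that the union of a long stable segment and a long unstable segment carries two homologically independent loops. Every loop in the complement $O$ of this union has zero intersection number with both, so it is null-homologous in $\TT^2$.

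Let $\omega_0$ be the constant one-form whose period on $\bn\in\ZZ^2$ is $\su(\bn)$. Then $\omega_0=d\varphi$ on $O$. Take $\chi\in C_c^\infty(O)$ equal to $1$ near $\TT^2\setminus\Omega$. The closed form $\omega=\omega_0-d(\chi\varphi)$ is supported in $\Omega$. Step 4 and \eqref{appr} for $G(x,v)=\omega_x(v)$, with a partition of unity, give $M_n(\omega(X))=O(\rho^n)$.

On the other hand, $\Sigma_n$ and an arc of $J_n$ form a loop in the class $A^{-n}(\bn_1+\bn_2)$. So
\[
\int_{\Sigma_n}\omega=(l_1-l_2)\lambda^{-n}+O(\lambda_p^{-n}).
\]
By unique ergodicity this forces $\mu^s(\omega(X))=0$, so the left side equals $M_n(\omega(X))$. As $l_1\ne l_2$ and $\rho<1/\lambda$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coh}(c)]
Suppose that all primitives are Lipschitz. By (b) and the density of periodic measures, $\int\log\|DF|_{E^u}\|\,d\mu_{top}\le h_{top}$. Thus $\mu_{top}=\mu_{SRB}$.

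Conversely, suppose that $\mu_{top}=\mu_{SRB}$. The unstable conditional measures of $\mu_{top}$ are proportional to $d(\su\circ\Theta)$, and those of $\mu_{SRB}$ have positive, uniformly smooth densities (see \cite{Ll}). So the locally defined function $\su\circ\Theta$ is uniformly smooth along unstable leaves, with nonzero derivative. It is constant on stable leaves, hence it is a smooth submersion, and $X$ is smooth. The return map to a closed transversal is then smoothly conjugate to a Diophantine rotation, and Fourier series give smooth primitives.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We return to the original map $F$, with $\sigma=\pm1$.

\begin{proof}[Proof of (a)]
Let $\varphi$ be a real H\"older function of pressure zero for a mixing Anosov diffeomorphism. The zeta function with weight $e^\varphi$ is meromorphic and nonzero in a disc of radius larger than one, where its only pole is a simple pole at $1$ (see \cite[Chapter 7]{Ru}, \cite{PP}). We apply this to the geometric potentials of $F$ and $F^{-1}$. Since $\lambda^s_n>0$ and $\lambda_n^u$ has the sign of $\sigma^n$, we get, for some $\theta<1$,
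\[
\sum_{\Fix F^n}\lambda^s_n=1+O(\theta^n),\qquad\sum_{\Fix F^n}1/\lambda^u_n=\sigma^n+O(\theta^n).
\]
By the conjugacy with $A$, we have $\#\Fix F^n=(\lambda^n-\sigma^n)(1-\lambda^{-n})$. The summand in \eqref{det} is $1+\lambda^s_n+1/\lambda^u_n+O(\theta^n(\lambda_n^s+1/|\lambda^u_n|))$. Therefore
\[
T_n(F)=(\lambda^n-1-\sigma^n)+1+\sigma^n+O(\theta^n)=\lambda^n+O(\theta^n).
\]
So $d_F(z)/(1-\lambda z)$ is the exponential of a function holomorphic in $\{|z|<1/\theta\}$.
\end{proof}

\begin{proof}[Proof of (b)]
The second bound is Theorem~\ref{size}(a). Let $U$ be the H\"older primitive of $f$ from Theorem~\ref{coh}(a). Then $U\circ F^{-n}$ is a primitive of $\cL^nf$, so
\[
\int\chi(t)\cL^nf(h^tx)\,dt=-\int\chi'(t)\,U(F^{-n}h^tx)\,dt .
\]
H\"older densities on stable segments equidistribute exponentially under $F^{-1}$ towards the SRB measure $\mu^-$ of $F^{-1}$. (This classical fact follows from \eqref{rpf} for $F^{-2}$, because $U\circ F^{-[n/2]}$ has exponentially small oscillation on the unstable segments of each rectangle.) Thus, uniformly in $x$, the last integral is
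\[
\mu^-(U)\int\chi'\,dt+O(\theta^n\|\chi\|_{C^q}\|U\|_{C^\kappa}).
\]
Since $\int\chi'\,dt=0$, the first bound follows.
\end{proof}

\begin{proof}[Proof of (c)]
We work in a fixed homotopy class. The conclusion of (a) implies $\sup_n|T_n(F)-\lambda^n|\le k$ for some integer $k$. For each $k$ this condition is $C^1$ closed, so it suffices to show that it fails arbitrarily near any smooth $F$. By Franks' lemma \cite{Fr}, given a $C^1$ neighbourhood of $F$, there is $\eta>0$ with the following property. For every $n$, the neighbourhood contains a map $F'$ which agrees with $F$ on $\Fix F^n$, and whose derivative there is $DF$ on $E^u$ and $(1+\eta)DF$ on $E^s$. For a small neighbourhood, $F'$ is Anosov and conjugate to $F$, so $\Fix (F')^n=\Fix F^n$. The computation in (a) gives $T_n(F')-\lambda^n\sim(1+\eta)^n$ as $n\to\infty$. This proves the first claim.

Now let $r\le3/2$. Theorem~\ref{size}(c) gives a conjugate map, which we again call $F$, and a smooth $f$ of zero average with unbounded ergodic integrals. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Following \cite{GL}, put
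\[
V_n(x)=\int_0^\infty\zeta(t)\,\cL^nf(h^tF^nx)\,dt .
\]
Define $\tau$ by $F(h^tF^nx)=h^{\tau(t)}F^{n+1}x$. Then $V_{n+1}(x)-V_n(x)$ is the integral of $\cL^nf(h^tF^nx)$ against $\zeta\circ\tau-\zeta$, a function with uniformly bounded support and $C^r$ norm. So $|V_{n+1}-V_n|\lesssim|\cL^nf|_r$. If $\ell_n\to0$ denotes the length of $F^n(h^{[0,T]}x)$, then
\[
V_n(x)-V_n(h^Tx)=H_{x,T}(f)+\int\bigl(\zeta(t)-\zeta(t-\ell_n)\bigr)\cL^nf(h^tF^nx)\,dt .
\]
If $\sum_n|\cL^nf|_r$ were finite, the $V_n$ would be uniformly bounded and the last integral would tend to zero. Then $H_{x,T}(f)$ would be bounded, a contradiction.
\end{proof}

\appendix
\section{Flow boxes for the stable foliation}\label{app}

\begin{lemma}\label{box}
Let $F$ be $C^{1+\alpha}$ with $0<\alpha<1$, and let $\epsilon\in(0,\alpha)$ be small enough. Then $X$ is $C^\alpha$. Near any point there are orthonormal coordinates $(\xi,y)$ in which the stable leaves are graphs $y=g(\xi,c)$, where $g$ is $C^{1+\epsilon}$, $|\partial_cg|\asymp1$, and
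\begin{gather}
\|g(\cdot,c)\|_{C^{1+\alpha}}+\|\partial_cg(\cdot,c)\|_{C^\alpha}\lesssim1,\label{A1}\\
\|\dot g(\cdot,c)-\dot g(\cdot,c')\|_\infty\lesssim|c-c'|^\alpha,\label{A2}\\
\|\partial_cg(\cdot,c)-\partial_cg(\cdot,c')\|_{C^{\alpha-\epsilon}}\lesssim|c-c'|^\epsilon.\label{A3}
\end{gather}
\end{lemma}

In particular, stable holonomies between $C^{1+\alpha}$ transversals are $C^{1+\epsilon}$. The estimates survive a $C^{1+\epsilon}$ change of the parameter $c$, so we may label the leaves by points of $I$.

\begin{proof}
We start from classical facts for $C^{1+\alpha}$ maps \cite{Ma,PR}. The bundle $E^s$ is H\"older, the stable leaves are uniformly $C^{1+\alpha}$, and stable holonomies are $C^1$, with derivative given by the usual infinite product. To write this product, normalise $g(0,c)=c$ and put $z(\xi,c)=(\xi,g(\xi,c))$. Let $\psi=\log(|\det DF|/\|DF\,X\|)$ be the logarithmic expansion on $T\TT^2/E^s$. Put $\psi_n=\psi\circ F^n$ for $n\ge0$, and define $\psi_{-1}$ by $\psi_{-1}\circ z=-\log\jb{\dot g}$. The unit vertical vector has component $1/\jb{\dot g}$ normal to $E^s$, so the product formula reads
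\begin{equation}\label{jac}
\log\partial_cg(\xi,c)=\sum_{n\ge-1}\bigl(\psi_n(z(0,c))-\psi_n(z(\xi,c))\bigr).
\end{equation}
The functions $\psi$ and $\psi_{-1}$ are uniformly $C^\alpha$ along stable leaves, which $F$ contracts. This gives $\partial_cg\asymp1$ and \eqref{A1}.

Let $\delta=|c-c'|$ and $w=g(\cdot,c)-g(\cdot,c')$. By \eqref{A1}, $\|w\|_{C^\alpha}\lesssim\delta$ and $\|w\|_{C^{1+\alpha}}\lesssim1$. Hence
\[
|\dot w(\xi)|\le|w(\xi\pm\delta)-w(\xi)|/\delta+C\delta^\alpha\lesssim\delta^\alpha .
\]
This is \eqref{A2}. It follows that $X$, $\psi$ and $\psi_{-1}$ are $C^\alpha$ in all directions.

Finally, consider the alternating sum of $\psi_n\circ z$ over the four corners of $[\xi,\xi']\times[c,c']$. Grouping the corners in the two possible ways, we find $\theta<1<\Lambda$ such that this sum is bounded by a constant times
\[
\min\{\theta^n|\xi-\xi'|,\Lambda^n|c-c'|\}^\alpha\le(\theta^{\alpha-\epsilon}\Lambda^\epsilon)^n|\xi-\xi'|^{\alpha-\epsilon}|c-c'|^\epsilon .
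\]
This is summable in $n$ for small $\epsilon$. By \eqref{jac} we obtain \eqref{A3} for $\log\partial_cg$, and thus for $\partial_cg$. Taking $\epsilon\le\alpha/2$, the three estimates show that $g$ is $C^{1+\epsilon}$.
\end{proof}

\begin{thebibliography}{MMY}

\bibitem[AW]{AW} R. Adler and B. Weiss, \emph{Similarity of automorphisms of the torus}, Mem. Amer. Math. Soc. 98 (1970).

\bibitem[Ba]{Ba} V. Baladi, \emph{There are no deviations for the ergodic averages of the Giulietti--Liverani horocycle flows on the two-torus}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1907.03453.

\bibitem[Bo]{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[BKL]{BKL} O. Butterley, N. Kiamari and C. Liverani, \emph{Locating Ruelle--Pollicott resonances}, Nonlinearity 35 (2022).

\bibitem[Ca]{Ca} J. Carrand, \emph{Logarithmic bounds for ergodic sums of certain flows on the torus: a short proof}, arXiv:2012.07481.

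\bibitem[Da]{Da} H. Davenport, \emph{Note on irregularities of distribution}, Mathematika 3 (1956).

\bibitem[Fo]{Fo} G. Forni, \emph{On the equidistribution of unstable curves for pseudo-Anosov diffeomorphisms of compact surfaces}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2007.03144.

\bibitem[Fr]{Fr} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971).

\bibitem[Ga]{Ga} D. Galli, \emph{A cohomological approach to Ruelle--Pollicott resonances and speed of mixing of Anosov diffeomorphisms}, arXiv:2405.17045.

\bibitem[GL]{GL} P. Giulietti and C. Liverani, \emph{Parabolic dynamics and anisotropic Banach spaces}, J. Eur. Math. Soc. 21 (2019); arXiv:1412.7181.

\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979).

\bibitem[Jo]{Jo} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana 4 (1988).

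\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[Ll]{Ll} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992).

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Ergodic theory and differentiable dynamics}, Springer, 1987.

\bibitem[MMY]{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005).

\bibitem[MY]{MY} S. Marmi and J.-C. Yoccoz, \emph{H\"older regularity of the solutions of the cohomological equation for Roth type interval exchange maps}, Comm. Math. Phys. 344 (2016).

\bibitem[Na]{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

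\bibitem[PR]{PR} A. Pinto and D. Rand, \emph{Smoothness of holonomies for codimension 1 hyperbolic dynamics}, Bull. London Math. Soc. 34 (2002).

\bibitem[Ro]{Ro} K. F. Roth, \emph{On irregularities of distribution}, Mathematika 1 (1954).

\bibitem[Ru]{Ru} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem[Yo]{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).

\end{thebibliography}

\end{document}
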